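\documentclass[reqno,12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\parskip=\medskipamount

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\set}[1]{\left\{#1\right\}}

\title[Joint moments of free Jacobi-Szeg\H{o} variables]{A short proof of the moment formula for free Jacobi-Szeg\H{o} random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 42C05}

\begin{document}

\begin{abstract}
Anshelevich and Williams expressed the joint moments of $\mc{B}$-free random variables with Jacobi parameters as sums over colored non-crossing partitions, in which the depth of a block is reset at each change of color. We give a short proof of their theorem from the definition of freeness. It rests on one observation: the leftmost one-color interval which is a union of blocks never lies directly under a pair of its own color. The proof needs no inclusion-exclusion, cumulants, or free product construction. It applies to any number of colors, and also yields the known formulas for joint moments in terms of free and Boolean cumulants.
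\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $\mathbb{R}$ with moments of all orders has Jacobi parameters $(\lambda_i)_{i=1}^\infty$, $(\alpha_i)_{i=1}^\infty$, the coefficients in the recursion for its orthogonal polynomials. Its $n$th moment is a sum over the non-crossing partitions of $n$ points into singletons and pairs, where a singleton of depth $d$ has weight $\lambda_d$ and a pair of depth $d$ has weight $\alpha_d$ (see \cite{Fla,AB}).

In the $\mc{B}$-valued probability theory of Voiculescu \cite{Voi}, the scalars are replaced by an algebra $\mc{B}$. Anshelevich and Williams \cite{AW} introduced Jacobi parameters in this setting, and called the resulting distributions Jacobi-Szeg\H{o} distributions. Their main result, Theorem~4.3 of \cite{AW}, says that the joint moments of two $\mc{B}$-free variables with such distributions are given by the same kind of sum. Each block now carries the color of a variable, and the count of its depth stops at the nearest surrounding pair of the other color.

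The purpose of this note is to give a simpler proof of that theorem. The proof in \cite{AW} cuts a monomial into one-color intervals and applies inclusion-exclusion over all sets of intervals. The obstacle is that an interval lying directly under a pair of its own color has its depths shifted, so the one-variable formula does not apply to it. Such intervals are tracked by a second set of indices, and their contributions are removed by an alternating binomial sum. We avoid the obstacle by selecting a single interval for each partition, the leftmost one which is a union of blocks. Its depths are never shifted (Lemma~\ref{Lemma:First}). Summing over the partitions of that interval therefore produces its expectation, and for centered factors this is zero.

We know of no other published proof of the theorem, but there are two other natural approaches to it. One is to form the free product \cite{Voi,Spe} of the one-variable Fock modules and expand in creation and annihilation operators; see Example~2 of \cite{Ans} for the scalar free product in terms of orthogonal polynomials. The other is to expand each Boolean cumulant in Jacobi parameters in the moment formula of Jekel and Liu \cite[Proposition~4.30]{JL}. That formula is proved using products of Hilbert modules, and in the scalar case also in \cite{FMNS}, using free cumulants and a partial order on non-crossing partitions. Our argument needs neither a joint operator model nor such a formula. Its outline, which is to check that a sum over partitions vanishes on alternating centered products, is familiar from Speicher's theory of free cumulants (see \cite{Spe} and Lecture~11 of \cite{NS}). The contribution here is the choice of the interval, which makes this check work for weights that depend on depth.

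Section~\ref{Section:Prelim} contains the definitions and, for completeness, a proof of the known one-variable formula. The theorem is proved in Section~\ref{Section:Joint}. Section~\ref{Section:Examples}, which is not needed for the proof, gives an example and the extension to blocks of any size.

\section{Preliminaries and Jacobi parameters}
\label{Section:Prelim}

\subsection{Combinatorial preliminaries}

For a finite ordered set $I$, let $\NC_{1,2}(I)$ be the set of its non-crossing partitions into singletons and pairs, and write $\NC_{1,2}(n)$ when $I = \set{1, \ldots, n}$. The empty set has one partition. A pair $\set{s < t}$ \emph{surrounds} a block $V$ if all points of $V$ are strictly between $s$ and $t$. The pairs of $\pi$ which surround $V$ are nested, and we always list them from the inside out. The \emph{depth} $d(V, \pi)$ is one more than their number.

\subsection{Operator-valued distributions}

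Let $\mc{B} \subset \mc{A}$ be a unital inclusion of complex algebras, and $E : \mc{A} \rightarrow \mc{B}$ a linear $\mc{B}$-bimodule map with $E(1) = 1$. The algebra $\mc{B}\langle X \rangle = \bigoplus_{n \geq 0} \mc{B}^{\otimes (n+1)}$ of non-commutative polynomials is spanned by the monomials $b_0 X b_1 \cdots X b_n$, of degree $n \geq 0$. Polynomials in several letters $X_i$ are defined similarly. Given random variables $X_i \in \mc{A}$ and a formal polynomial $P$ in the corresponding letters, $E(P)$ denotes the expectation of $P$ evaluated at these variables. The \emph{distribution} $\mu_i$ of $X_i$ is the restriction of this map to $\mc{B}\langle X_i \rangle$. The variables are \emph{$\mc{B}$-free} if $E(P_1 \cdots P_m) = 0$ whenever $m \geq 1$ and
\begin{equation}
\label{Alternating}
P_k \in \mc{B}\langle X_{i_k} \rangle, \qquad \mu_{i_k}[P_k] = 0, \qquad i_1 \neq i_2, \ \ldots, \ i_{m-1} \neq i_m.
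\end{equation}

\subsection{Jacobi-Szeg\H{o} distributions}

Fix elements $\lambda_1, \lambda_2, \ldots \in \mc{B}$ and linear maps $\alpha_1, \alpha_2, \ldots$ from $\mc{B}$ to itself. Following Proposition~3.1 of \cite{AW}, define operators on $\mc{B}\langle X \rangle$ by
\[
a^\ast(w) = X w, \qquad p(w) = \lambda_{n+1} w, \qquad a(b X w) = \alpha_{n+1}[b] w, \qquad a(b) = 0,
\]
where $b \in \mc{B}$ and $w$ is a monomial of degree $n$. Let $x = a^\ast + p + a$, and let $\mc{B}$ act by left multiplication. The \emph{Jacobi-Szeg\H{o} distribution} with these parameters is
\[
\mu[b_0 X b_1 \cdots X b_n] = \text{the constant term of } (b_0 x b_1 \cdots x b_n) 1.
\]
In \cite{AW} the constant term is written as an inner product with $1$. There $\mc{B}$ is a $C^\ast$-algebra, the $\lambda_i$ are self-adjoint, and the $\alpha_i$ are completely positive; we will not need these assumptions. Some formulas in \cite{AW} number the $\lambda_i$ from $0$ and others from $1$. We always start from $1$, so that $\mu[X] = \lambda_1$.

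For $M = b_0 X b_1 \cdots X b_n$ and $\pi \in \NC_{1,2}(n)$, regard $\pi$ as a partition of the $X$'s in $M$. Replace each singleton of depth $d$ by $\lambda_d$, and the two letters of each pair of depth $d$ by ``$\alpha_d[$'' and ``$]$''. Since $\pi$ is non-crossing, the brackets are properly nested. Denote the resulting element of $\mc{B}$ by $T_\pi(M)$. The following is Proposition~3.3 of \cite{AW}, proved by the usual argument \cite{AB}.

\begin{Prop}
\label{Prop:One}
For every monomial $M$ of degree $n \geq 0$,
\[
\mu[M] = \sum_{\pi \in \NC_{1,2}(n)} T_\pi(M).
\]
\end{Prop}

\begin{proof}
Expand $(b_0 x b_1 \cdots x b_n) 1$ into terms $(b_0 u_1 b_1 \cdots u_n b_n) 1$ with $u_k \in \set{a^\ast, p, a}$, and evaluate each term from right to left. The operator $a^\ast$ writes an $X$ at the left end of the current monomial, $a$ erases the leftmost $X$ (giving zero if there is none), and $p$ and the $b_k$ change only the leftmost coefficient. So only the terms in which the $a$'s and $a^\ast$'s match like left and right brackets can contribute to the constant term. These terms are in bijection with $\NC_{1,2}(n)$: matching brackets are the pairs, and the $p$'s are the singletons.

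Let $V$ be a block of depth $d$. Just before $u_{\min V}$ acts, the current monomial has one $X$ for each of the $d-1$ pairs surrounding $V$, and one more if $V$ is a pair. Hence a singleton inserts $\lambda_d$. A pair applies $\alpha_d$ to the leftmost coefficient, which is the value of everything between its two ends. Thus the term indexed by $\pi$ is $T_\pi(M)$.
\end{proof}

\section{Joint moments of $\mc{B}$-free Jacobi-Szeg\H{o} random variables}
\label{Section:Joint}

In this section $i$ ranges over an arbitrary set of \emph{colors}, and $\mu_i$ is the Jacobi-Szeg\H{o} distribution with parameters $(\lambda^{(i)}_r)_{r=1}^\infty$, $(\alpha^{(i)}_r)_{r=1}^\infty$.

\begin{Notation}
Given a monomial $M = b_0 X_{\epsilon_1} b_1 \cdots X_{\epsilon_n} b_n$, assign the color $\epsilon_k$ to the position $k$. Let $\NC_{1,2}(M)$ consist of those $\pi \in \NC_{1,2}(n)$ in which every block has a single color. For $V \in \pi$, go through the pairs surrounding $V$ from the inside out, stopping at the first one whose color differs from that of $V$, if there is one. The \emph{relative depth} of $V$ is one more than the number of pairs of its own color encountered in this way.

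Define $E_\pi(M) \in \mc{B}$ in the same way as $T_\pi(M)$, using $\lambda^{(i)}_r$ or $\alpha^{(i)}_r$ for a block of color $i$ and relative depth $r$. This expression is linear in each $b_k$. If only the color $i$ occurs, it is $T_\pi(M)$ for the parameters of $\mu_i$.
\end{Notation}

\begin{Example}
\label{Example:Reset}
Let $M = X_1 b_1 X_2 b_2 X_1 b_3 X_2 b_4 X_1$. For $\pi = \set{\set{1,5}, \set{2}, \set{3}, \set{4}}$ and $\pi' = \set{\set{1,5}, \set{2,4}, \set{3}}$,
\begin{align*}
E_\pi(M) & = \alpha^{(1)}_1 \bigl[ b_1 \lambda^{(2)}_1 b_2 \lambda^{(1)}_2 b_3 \lambda^{(2)}_1 b_4 \bigr], \\
E_{\pi'}(M) & = \alpha^{(1)}_1 \bigl[ b_1 \alpha^{(2)}_1 [ b_2 \lambda^{(1)}_1 b_3 ] b_4 \bigr].
\end{align*}
The middle singleton has relative depth $2$ in $\pi$ and $1$ in $\pi'$.
\end{Example}

With two colors and $b_0 = b_n = 1$, the next statement is Theorem~4.3 of \cite{AW}.

\begin{Thm}
\label{Thm:Main}
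Suppose that the random variables $X_i$ are $\mc{B}$-free and have Jacobi-Szeg\H{o} distributions $\mu_i$. Then for every monomial $M$,
\begin{equation}
\label{Main}
E(M) = \sum_{\pi \in \NC_{1,2}(M)} E_\pi(M).
\end{equation}
\end{Thm}

Consider a product $M = M_1 \cdots M_m$ of monomials $M_k \in \mc{B}\langle X_{i_k} \rangle$, possibly of degree $0$, where $i_k \neq i_{k+1}$ for all $k$. The positions of the letters of $M_k$ form an interval $I_k$, possibly empty. Given a partition, call $I_k$ \emph{open} if some pair begins in $I_k$ and ends in a later interval. The last interval is never open.

\begin{Lemma}
\label{Lemma:First}
Let $\pi \in \NC_{1,2}(M)$, and let $I_j$ be the first interval which is not open. Then $I_j$ is a union of blocks of $\pi$, and each block $V \subset I_j$ has relative depth $d(V, \pi|_{I_j})$ in $\pi$.
\end{Lemma}

\begin{proof}
For $j = 1$ this is clear, so let $j > 1$. Then $I_{j-1}$ is open. Among the pairs from $I_{j-1}$ to a later interval, let $U = \set{s < t}$ be the one with the largest $s$. Its color is not $i_j$, so $t \notin I_j$, and $U$ passes over $I_j$.

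Every pair meeting $I_j$ lies inside $U$, since $\pi$ is non-crossing. By the choice of $s$, no pair inside $U$ enters $I_j$ from the left or passes over it. By the choice of $j$, no pair leaves $I_j$ to the right. Hence $I_j$ is a union of blocks, and the list of pairs surrounding a block $V \subset I_j$ begins with those in $\pi|_{I_j}$ and continues with $U$. The count defining the relative depth of $V$ stops at $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Denote the right-hand side of \eqref{Main} by $\Phi(M)$, and extend $\Phi$ linearly to formal polynomials. We first show that $\Phi$ vanishes on the products in \eqref{Alternating}.

Let $M = M_1 \cdots M_m$ be as above. Let $\mc{R}_j$ be the set of non-crossing partitions of the positions outside $I_j$, into singletons and one-color pairs, for which $I_1, \ldots, I_{j-1}$ are all open. By Lemma~\ref{Lemma:First}, a partition whose first non-open interval is $I_j$ has the form $\rho \cup \sigma$ with $\rho \in \mc{R}_j$ and $\sigma \in \NC_{1,2}(I_j)$. Conversely, every such union is in $\NC_{1,2}(M)$ and has $I_j$ as its first non-open interval. The blocks of $\sigma$ surround no block of $\rho$, so they do not affect the relative depths in $\rho$. Their own relative depths are their depths in $\sigma$, by the lemma. Therefore
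\[
E_{\rho \cup \sigma}(M) = E_\rho \bigl( M_1 \cdots M_{j-1} \, T_\sigma(M_j) \, M_{j+1} \cdots M_m \bigr),
\]
where $T_\sigma$ uses the parameters of $\mu_{i_j}$, and the positions outside $I_j$ are renumbered consecutively. Summing over $\sigma$ by Proposition~\ref{Prop:One} gives
\begin{equation}
\label{Key}
\Phi(M_1 \cdots M_m) = \sum_{j=1}^m \sum_{\rho \in \mc{R}_j} E_\rho \bigl( M_1 \cdots M_{j-1} \, \mu_{i_j}[M_j] \, M_{j+1} \cdots M_m \bigr).
\end{equation}
After the renumbering, $\mc{R}_j$ does not depend on $M_j$. So the $j$th summand depends on $M_j$ only through $\mu_{i_j}[M_j]$, and does so linearly. Now let $P_1, \ldots, P_m$ satisfy \eqref{Alternating}. Expand each of them into monomials, apply \eqref{Key}, and in the $j$th summand add up the monomials of $P_j$ first. This replaces $\mu_{i_j}[M_j]$ by $\mu_{i_j}[P_j] = 0$. Thus $\Phi(P_1 \cdots P_m) = 0$.

We finish with the standard induction on degree which shows that freeness determines joint moments. The maps $E$ and $\Phi$ agree in degree $0$. Write a monomial $M$ of positive degree as $M_1 \cdots M_m$ as above, with each $M_k$ of positive degree, and set $P_k = M_k - \mu_{i_k}[M_k]$. Both $E$ and $\Phi$ vanish on $P_1 \cdots P_m$. They agree on $M - P_1 \cdots P_m$, which has lower degree than $M$. Hence $E(M) = \Phi(M)$.
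\end{proof}

\section{Examples and larger blocks}
\label{Section:Examples}

\begin{Example}
The choice of the \emph{first} interval is essential. For the partition $\pi$ of Example~\ref{Example:Reset}, each of the intervals $\set{2}$, $\set{3}$, $\set{4}$ is a union of blocks. The interval $\set{3}$ contributes $\lambda^{(1)}_2$ rather than the mean $\lambda^{(1)}_1$, so centering it would not remove its contribution. Lemma~\ref{Lemma:First} selects $\set{2}$, which does contribute the mean $\lambda^{(2)}_1$.
\end{Example}

The sizes of the blocks play no role in the proof. For each color $i$ and all $r, k \geq 1$, fix a multilinear map $c^{(i)}_{r,k} : \mc{B}^{k-1} \rightarrow \mc{B}$, understood as an element of $\mc{B}$ if $k = 1$. Let $\NC(M)$ consist of all non-crossing partitions of the positions of $M$ into one-color blocks. A block surrounds $V$ if it has points on both sides of $V$, and relative depth is defined as before. Define $E_\pi(M)$ by letting a block of color $i$, relative depth $r$, and size $k$ apply $c^{(i)}_{r,k}$ to the values of its $k-1$ gaps.

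\begin{Prop}
Let the random variables $X_i$ be $\mc{B}$-free. If the identity
\[
E(M) = \sum_{\pi \in \NC(M)} E_\pi(M)
\]
holds for all one-color monomials, then it holds for all monomials.
\end{Prop}

\begin{proof}
Call two consecutive points of a block an arc. Arcs do not cross, and a block surrounds $V$ precisely when one of its arcs, necessarily unique, does. So the definition of an open interval and the proof of Lemma~\ref{Lemma:First} apply with arcs in place of pairs. Now repeat the proof of Theorem~\ref{Thm:Main}, allowing blocks of any size in $\rho$ and $\sigma$, and using the hypothesis in place of Proposition~\ref{Prop:One}.
\end{proof}

\begin{Example}
If $c^{(i)}_{r,k}$ is the $k$th free cumulant of $X_i$ for every $r$, the hypothesis is the definition of free cumulants, and the conclusion is Speicher's formula for joint moments \cite{Spe}. If $c^{(i)}_{1,k}$ is the $k$th Boolean cumulant of $X_i$ and $c^{(i)}_{r,k} = 0$ for $r \geq 2$, the hypothesis is the definition of Boolean cumulants. The surviving partitions are then those in which no block lies directly under a block of its own color, and we recover the moment formula of \cite{JL,FMNS} for the variables $X_i$.
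\end{Example}

\begin{thebibliography}{FMNS20}

\bibitem[AB98]{AB}
Luigi Accardi and Marek Bo{\.z}ejko, \emph{Interacting Fock spaces and Gaussianization of probability measures}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{1} (1998), no.~4, 663--670.

\bibitem[Ans10]{Ans}
Michael Anshelevich, \emph{Product-type non-commutative polynomial states}, Banach Center Publ. \textbf{89} (2010), 45--59. arXiv:0811.0058.

\bibitem[AW14]{AW}
Michael Anshelevich and John~D. Williams, \emph{Operator-valued Jacobi parameters and examples of operator-valued distributions}, arXiv:1412.1280.

\bibitem[FMNS19]{FMNS}
Maxime Fevrier, Mitja Mastnak, Alexandru Nica, and Kamil Szpojankowski, \emph{Using Boolean cumulants to study multiplication and anticommutators of free random variables}, arXiv:1907.10842.

\bibitem[Fla80]{Fla}
Philippe Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. \textbf{32} (1980), no.~2, 125--161.

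\bibitem[JL19]{JL}
David Jekel and Weihua Liu, \emph{An operad of non-commutative independences defined by trees}, arXiv:1901.09158.

\bibitem[NS06]{NS}
Alexandru Nica and Roland Speicher, \emph{Lectures on the combinatorics of free probability}, London Mathematical Society Lecture Note Series, vol.~335, Cambridge University Press, 2006.

\bibitem[Spe98]{Spe}
Roland Speicher, \emph{Combinatorial theory of the free product with amalgamation and operator-valued free probability theory}, Mem. Amer. Math. Soc. \textbf{132} (1998), no.~627.

\bibitem[Voi95]{Voi}
Dan-Virgil Voiculescu, \emph{Operations on certain non-commutative operator-valued random variables}, Ast\'erisque \textbf{232} (1995), 243--275.

\end{thebibliography}

\end{document}
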